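\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newenvironment{pf}{\par\noindent\textbf{Proof}:}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathbb{M}(n,\kappa,r_0)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the discretization theorem\\ for the Hodge Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed connected Riemannian $n$-manifold with
$|K_g|\leq\kappa$ and injectivity radius at least $r_0$, and let $X$ be an
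$\eps$-discretization of $M$. A theorem of Mantuano compares the positive
eigenvalues $\lambda_{k,p}(M)$ of the Hodge Laplacian on $p$-forms with the
positive eigenvalues $\lambda_{k,p}(X)$ of the combinatorial Laplacian of the
cover by $\eps$-balls centered on $X$. We give a short and elementary proof,
in which one lemma on double complexes is applied twice. It yields
$C^{-1}\lambda_{k,p}(X)\leq\eps^2\lambda_{k,p}(M)\leq C\lambda_{k,p}(X)$
whenever $3\eps<\min\{r_0,\pi/(2\sqrt{\kappa})\}$, with $C$ depending on $n$
alone.
\end{abstract}

\section{Introduction}

On functions, the low spectrum of the Laplacian of a Riemannian manifold can
be read, up to uniform factors, from a graph built on a net (see \cite{Br},
\cite{Ma1}). On differential forms, the link with combinatorics comes from the
de Rham Theorem. Dodziuk and Patodi \cite{DP} use Whitney forms to approximate
the spectrum of a fixed manifold by means of fine triangulations. McGowan
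\cite{MG} and Chanillo and Tr\`eves \cite{CT} use Weil's double complex
\cite{We} to estimate eigenvalues from below. With the same double complex,
Mantuano \cite{Ma2} compares the Hodge Laplacian with the combinatorial
Laplacian of a discretization, uniformly over all closed manifolds with
$|K_g|\leq\kappa$ and $\Inj(M,g)\geq r_0$. Her scheme has recently been taken
up under a lower Ricci bound by Bhattacharya, Maity and Tiwari \cite{BMT}.

\smallskip

Our purpose is to give a simpler proof of Mantuano's theorem (Theorem 3.1 of
\cite{Ma2}; numbers refer to the arXiv version). We show that if
$3\eps<\min\{r_0,\pi/(2\sqrt\kappa)\}$, then every $\eps$-discretization $X$
of $M$ satisfies
$$C(n)^{-1}\lambda_{k,p}(X)\leq\eps^2\lambda_{k,p}(M)\leq
C(n)\lambda_{k,p}(X)$$
for all $k$ such that $\lambda_{k,p}(X)$ is defined (see Theorem
\ref{main}). This contains the original statement, and it makes explicit both
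the admissible mesh and the dependence of the constants on it.

\smallskip

The proof in \cite{Ma2} builds and estimates a discretizing operator and a
smoothing operator through three inductions and a calculus of Whitney forms.
Its local input is a lower bound for the spectrum of an intersection of balls
with absolute boundary conditions. That bound rests on Abresch's smoothing of
the metric, estimates of Cheeger and of Kaul, spectral theory on non-smooth
domains and Guerini's bound for Euclidean convex sets. None of this is needed
here. We rely only on the Hodge decomposition of a closed manifold, the Rauch
comparison theorem, the convexity of small balls and the qualitative de Rham
Theorem.

\smallskip

Besides the cover $\U$ by balls of radius $\eps$, we use the cover $\V$ by
concentric balls of radius $3\eps/2$, and we weight each cochain of $\V$ by
the volumes of the intersections. The \v{C}ech--de Rham double complex
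compares forms with these weighted cochains. The double complex of the pair
$(\V,\U)$ compares them with the unweighted cochains of $\U$. In each case one
only has to write down a bounded contraction of the rows and one of the
columns. This detour also settles two points that \cite{Ma2} leaves untreated:
intersections of $\eps$-balls may have arbitrarily small volume, and
partitions of unity subordinate to $\U$ obey no uniform gradient bound (see
the appendix).

\smallskip

Most of the tools are known. That bounded homotopy equivalences control the
spectrum near zero is an idea of Gromov and Shubin \cite{GS}, and describing
eigenvalues by norms of primitives is a device used by Dodziuk \cite{Do}. The
retraction of a double complex onto its edge is Pansu's lemma in
$L^p$-cohomology \cite{Pa}; it is written out in \cite{Se}, with the operator
$T$ used below, and applied there to the stars of a triangulation of bounded
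geometry. Averaging the Poincar\'e homotopy over its base point is due to
Iwaniec and Lutoborski \cite{IL}, and we estimate the average as in the
segment inequality of \cite{CC}. The upper bound in Section \ref{secup}
follows an argument of Lott \cite{Lo}. Enlarged balls also appear in
\cite{BMT}, and the double complex of two covers is classical. What we add is
the weighted comparison of Section \ref{sectwo}, which lets these tools work
for an arbitrary discretization.

\smallskip

Section \ref{sec2} contains the definitions, the lemma on double complexes
and the geometry of small balls. The theorem is proved in Section \ref{sec3}.
Section \ref{sec4} derives a lower bound of McGowan type.

\section{Settings}\label{sec2}

Throughout, $(M^n,g)$ is a compact connected Riemannian manifold without
boundary, and a degree $0\leq p\leq n$ is fixed. Spaces of negative degree are
zero. The letter $C$ stands for positive constants depending only on $n$. We
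write $a\asymp b$ for $C^{-1}a\leq b\leq Ca$, and we call an operator
\emph{uniformly bounded} if its norm is at most $C$.

\subsection{The Laplacian on differential forms}

Let $\Lambda(M)$ be the complex of smooth forms. We write $\|\cdot\|$ for the
$L^2$-norm and set $\|\omega\|_d^2=\|\omega\|^2+\|d\omega\|^2$. Let
$\lambda_{1,p}(M)\leq\lambda_{2,p}(M)\leq\ldots$ be the positive eigenvalues
of $dd^*+d^*d$ on $p$-forms, with multiplicity. Since $d$ maps coexact
eigenforms of degree $p-1$ isomorphically onto exact eigenforms of degree $p$,
these numbers are also the positive eigenvalues of $d^*d$ on
$\Lambda^{p-1}(M)\oplus\Lambda^p(M)$. Let $e_1,e_2,\ldots$ be corresponding
$L^2$-orthonormal eigenforms. By the Hodge decomposition, each $\omega$ in
this space has an orthogonal expansion
\begin{equation}\label{hodge}
\omega=z+\sum_j a_je_j,\qquad
\|d\omega\|^2=\sum_j\lambda_{j,p}(M)\,a_j^2,
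\end{equation}
where $z$ is smooth and closed.

\subsection{\v{C}ech cochains and the combinatorial Laplacian}

Let $\U=\{U_1,U_2,\ldots\}$ be a finite open cover of a manifold. For a tuple
$I=(i_0,\ldots,i_q)$, put $U_I=U_{i_0}\cap\ldots\cap U_{i_q}$, write $I_l$ for
$I$ with $i_l$ omitted, and write $jI$ for $(j,i_0,\ldots,i_q)$. The
$q$-simplices of the nerve are the increasing tuples with $U_I\neq\emptyset$;
they form a set $S_q(\U)$. The space $\CC^q(\U)$ consists of the real
functions on $S_q(\U)$, with $\|c\|^2=\sum_Ic(I)^2$. Cochains are extended to
unordered tuples as alternating functions. The coboundary is
$\delta c(I)=\sum_l(-1)^lc(I_l)$, so that for $c$ of degree at least $1$
\begin{equation}\label{cone}
\delta c(jI)+\sum_l(-1)^lc(jI_l)=c(I).
\end{equation}

Let $\check b_p(\U)$ be the dimension of the $p^{\text{th}}$ cohomology of
$\CC(\U)$. The combinatorial Laplacian $\delta\delta^*+\delta^*\delta$ on
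$\CC^p(\U)$ has $N=|S_p(\U)|-\check b_p(\U)$ positive eigenvalues
$\lambda_{1,p}(\U)\leq\ldots\leq\lambda_{N,p}(\U)$. The analogue of
(\ref{hodge}) holds in $\CC^{p-1}(\U)\oplus\CC^p(\U)$, with $N$ terms.

We use the de Rham Theorem in the following form (see \cite{We} or \cite{BT},
\S 8).

\begin{thm}\label{derham}
Let $\U$ be a finite open cover of a manifold $Y$, compact or not. If all the
non-empty $U_I$ are contractible, then the cohomology of $\CC(\U)$ is
isomorphic to the de Rham cohomology of $Y$.
\end{thm}

\subsection{Poincar\'e constants and double complexes}

Our complexes carry inner products for which different degrees, or bidegrees,
are orthogonal. They need not be complete. In a complex $(A,D)$, let
$[x]=[x]_A$ be the distance from $x$ to $\ker D$.

\begin{dfn}
The $k^{\text{th}}$ \textbf{Poincar\'e constant} $s_k(A)\in[0,\infty]$ is the
infimum of the $s\geq0$ such that $[x]\leq s\|Dx\|$ holds on some linear
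subspace of $A^{p-1}\oplus A^p$ of codimension less than $k$.
\end{dfn}

If two norms on $A$ satisfy $\|\cdot\|\asymp\|\cdot\|'$, then clearly
$s_k\asymp s_k'$. We always equip $\Lambda(M)$ with $\|\cdot\|_d$ when
computing $s_k$.

\begin{lmm}\label{minmax}
We have $s_k(\Lambda(M))^2=1+\lambda_{k,p}(M)^{-1}$ for all $k\geq1$. Moreover
$s_k(\CC(\U))^2=\lambda_{k,p}(\U)^{-1}$ for $k\leq N$, and $s_k(\CC(\U))=0$
for $k>N$.
\end{lmm}
\begin{pf} write $\lambda_j=\lambda_{j,p}(M)$. By (\ref{hodge}),
$[\omega]^2=\sum(1+\lambda_j)a_j^2$ and $\|d\omega\|_d^2=\sum\lambda_ja_j^2$.
Hence $[\omega]^2\leq(1+\lambda_k^{-1})\|d\omega\|_d^2$ on the subspace
$a_1=\ldots=a_{k-1}=0$. The reverse inequality holds on the span of
$e_1,\ldots,e_k$, which meets every subspace of codimension less than $k$
non-trivially. For cochains the argument is the same, with $[c]^2=\sum a_j^2$;
when $k>N$, use the subspace $a_1=\ldots=a_N=0$.
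\end{pf}

Let $A=\bigoplus_{0\leq a,b\leq m}A^{a,b}$ be a double complex, with commuting
differentials $D_1$ and $D_2$ of bidegrees $(1,0)$ and $(0,1)$. Its
\emph{edges} are the complexes
$$E_1=(A^{0,\bullet}\cap\ker D_1,\ D_2),\qquad
E_2=(A^{\bullet,0}\cap\ker D_2,\ D_1).$$
A \emph{contraction} for $D_1$ is a linear map $h_1$ of bidegree $(-1,0)$ such
that $D_1h_1+h_1D_1=1$ on $A^{a,b}$ for all $a\geq1$. A contraction $h_2$ for
$D_2$ is defined symmetrically. The next lemma combines the arguments of
\cite{Pa} and \cite{GS}.

\begin{lmm}\label{double}
Suppose that there are contractions $h_1$, $h_2$ and that $D_1$, $D_2$, $h_1$,
$h_2$ have norm at most $m$. Then $1+s_k(E_1)$ and $1+s_k(E_2)$ agree, for
every $k$, up to a factor depending only on $m$.
\end{lmm}
\begin{pf} multiply $D_2$ and $h_2$ by $(-1)^a$ on $A^{a,b}$. The edges are
unchanged, and $D=D_1+D_2$ makes $A$ a complex graded by $a+b$. By symmetry it
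is enough to compare $A$ with $E=E_1$. Put $h=h_1$ and
$$T=1-Dh-hD.$$
This operator preserves the total degree and commutes with $D$. On $A^{a,b}$
with $a\geq1$ it equals $-D_2h-hD_2$, so it lowers $a$ by one. On $A^{0,b}$ it
equals $1-hD_1$, and there $D_1T=(1-D_1h)D_1=hD_1D_1=0$. Thus $T$ maps
$A^{0,b}$ into $E$ and fixes $E$ pointwise. It follows that $R=T^{m+1}$ is a
projection of $A$ onto $E$ which commutes with $D$, and
$$1-R=DH+HD,\qquad\text{where } H=h(1+T+\ldots+T^m).$$
The norms of $R$ and $H$ are bounded in terms of $m$. Since $R$ preserves
$\ker D$ and $DHx\in\ker D$, we have for $e\in E$ and $x\in A$
$$[e]_E\leq\|R\|\,[e]_A,\qquad [x]_A\leq[Rx]_E+\|H\|\,\|Dx\|.$$
Also $\|DRx\|\leq\|R\|\,\|Dx\|$. The codimension of a subspace does not
increase when we intersect it with $E$ or take its preimage under $R$.
Therefore $s_k(E)\leq\|R\|s_k(A)$ and $s_k(A)\leq\|R\|s_k(E)+\|H\|$.
\end{pf}

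\subsection{Discretizations and small balls}\label{secballs}

For $\kappa\geq0$ and $r_0>0$, let $\MM$ be the class of the manifolds
$(M^n,g)$ as above whose sectional curvature and injectivity radius satisfy
$|K_g|\leq\kappa$ and $\Inj(M,g)\geq r_0$. Put
$$\rho=\min\{r_0,\pi/(2\sqrt\kappa)\}\qquad(\rho=r_0\text{ if }\kappa=0).$$

\begin{dfn}
An \textbf{$\eps$-discretization} of $M$ is a set $X=\{x_1,\ldots,x_{|X|}\}$
of points at mutual distance at least $\eps$ such that the open balls
$U_i=B(x_i,\eps)$ cover $M$.
\end{dfn}

From now on $\U$ is this cover and $\lambda_{k,p}(X)=\lambda_{k,p}(\U)$. We
let $\V$ be the cover by the balls $V_j=B(x_j,3\eps/2)$.

Let $M\in\MM$ and $3\eps<\rho$. Replacing $g$ by $\eps^{-2}g$ multiplies
$\lambda_{k,p}(M)$ by $\eps^2$ and does not affect $\lambda_{k,p}(X)$. After
this rescaling,
\begin{equation}\label{normal}
\eps=1,\qquad |K_g|\leq(\pi/6)^2,\qquad \Inj(M,g)>3.
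\end{equation}
We assume (\ref{normal}) in the rest of this section and recall two classical
facts (see \cite{CE}, Chapters 1 and 5).

By Rauch's theorem, if $|K_g|\leq\alpha^2$, the differential of $\exp_y$ at a
vector of length $r<\pi/\alpha$ multiplies lengths by a factor between
$\sin(\alpha r)/(\alpha r)$ and $\sinh(\alpha r)/(\alpha r)$. So $\exp_y$ is a
diffeomorphism from the Euclidean ball of radius $3$ onto $B(y,3)$, and on
that ball
\begin{equation}\label{rauch}
\tfrac12|w|\leq|d\exp_y(w)|\leq2|w|.
\end{equation}

By Whitehead's theorem, a ball of radius less than
$\frac12\min\{\Inj(M,g),\pi/\alpha\}$ is convex: any two of its points are
joined by a unique minimizing geodesic, which stays in the ball. So all
non-empty intersections of balls from $\U$ and $\V$ are convex, hence
contractible. In particular $\check b_p(\U)=b_p(M)$.

For $\dist(x,y)<\Inj(M,g)$ and $0\leq t\leq1$, put
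$\Phi_{y,t}(x)=\exp_y(t\exp_y^{-1}x)$. If $y\in V_J$, then
$V_J\subseteq B(y,3)$. By convexity and (\ref{rauch}), for $t>0$ the map
$\Phi_{y,t}$ sends $V_J$ injectively into itself, and
\begin{equation}\label{phi}
\tfrac t4|w|\leq|d\Phi_{y,t}(w)|\leq4t|w|.
\end{equation}

\begin{lmm}\label{geom}
Let $\nu=13^n$. Under (\ref{normal}) the following hold.
\begin{enumerate}
\item[(i)] Each $V_j$ meets at most $\nu$ balls of $\V$, itself included, and
$\Vol(V_j)\asymp1$.
\item[(ii)] There is a smooth partition of unity $\{\varphi_j\}$, with
$\varphi_j$ compactly supported in $V_j$, such that $|d\varphi_j|\leq C$.
\item[(iii)] If $V_J$ meets $U_i$, then $\Vol(V_J)\leq24^n\Vol(V_i\cap V_J)$.
\end{enumerate}
\end{lmm}
\begin{pf} (i) The centers of the balls meeting $V_j$ lie in $B(x_j,3)$. By
(\ref{rauch}), their preimages under $\exp_{x_j}$ are the centers of disjoint
Euclidean balls of radius $1/4$ inside a ball of radius $13/4$. This gives the
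bound $\nu$. The volume estimate also follows from (\ref{rauch}).

(ii) Fix a smooth $\chi\geq0$ equal to $1$ on $[0,1]$ and to $0$ on
$[5/4,\infty)$. Let $\psi_j=\chi(\dist(x_j,\cdot))$. Since $\U$ covers $M$, we
have $\sum_i\psi_i\geq1$. By (i), $\varphi_j=\psi_j/\sum_i\psi_i$ is suitable.

(iii) Take $y\in V_J\cap U_i$. Then $\Phi_{y,1/6}$ maps $V_J$ injectively into
$B(y,1/2)\cap V_J\subseteq V_i\cap V_J$, with Jacobian at least $24^{-n}$ by
(\ref{phi}).
\end{pf}

By (i), a simplex of either nerve has at most $\nu$ vertices and is a face of
at most $\nu$ simplices of the next dimension. The Cauchy--Schwarz inequality
then gives
\begin{equation}\label{delta}
\|\delta c\|\leq\nu\|c\|.
\end{equation}
This remains true when $c(I)$ lies in a normed space depending on $I$,
provided that the restriction from $I_l$ to $I$ does not increase norms.

\section{Comparison of spectra}\label{sec3}

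We can now state the result.

\begin{thm}\label{main}
For each $n\geq2$ there is a constant $C=C(n)$ with the following property.
Let $\kappa\geq0$, $r_0>0$ and $0<3\eps<\rho=\min\{r_0,\pi/(2\sqrt\kappa)\}$.
Then every $M\in\MM$ and every $\eps$-discretization $X$ of $M$ satisfy
$$C^{-1}\lambda_{k,p}(X)\leq\eps^2\lambda_{k,p}(M)\leq C\lambda_{k,p}(X)$$
for $0\leq p\leq n$ and $1\leq k\leq N=|S_p(\U)|-b_p(M)$.
\end{thm}

The hypothesis in \cite{Ma2} is $3\eps<\rho_0$, where the constant $\rho_0$,
constructed in Appendix A.2 of that paper, is smaller than both $r_0$ and
$\pi/(2\sqrt\kappa)$. So Theorem 3.1 of \cite{Ma2} follows, with
$c_1=C^{-1}\eps^{-2}$ and $c_2=C\eps^{-2}$.

\smallskip

For the proof we assume (\ref{normal}). Let $\W$ be the complex $\CC(\V)$ with
the weighted norm
$$\|c\|_\W^2=\sum_J\Vol(V_J)\,c(J)^2.$$
We compare $\Lambda(M)$ with $\W$ in Section \ref{secone}, and $\W$ with
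$\CC(\U)$ in Section \ref{sectwo}. Both comparisons concern $1+s_k$. The upper
bounds of Section \ref{secup} allow us to drop the $1$.

\subsection{From smooth forms to weighted cochains}\label{secone}

Let $\Lambda(V_J)$ be the space of smooth forms on $V_J$ which are bounded
together with each of their covariant derivatives. We need a Poincar\'e Lemma
whose constant does not depend on the shape or size of $V_J$.

\begin{lmm}\label{poincare}
For each non-empty $V=V_J$ there is a linear operator $P$ of degree $-1$ on
$\Lambda(V)$ such that $dP+Pd=1$ in positive degrees and
$\|P\omega\|_d\leq C\|\omega\|_d$.
\end{lmm}
\begin{pf} for $y\in V$, the map $\Phi_y:(t,x)\mapsto\Phi_{y,t}(x)$ is a
homotopy in $V$ from a constant to the identity. So
$P_y\omega=\int_0^1\iota_{\partial_t}\Phi_y^*\omega\,dt$ satisfies
$dP_y+P_yd=1$ in positive degrees. Put
$$P\omega=\frac1{\Vol(V)}\int_VP_y\omega\,dy.$$
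As $\Phi_{y,t}(x)$ is smooth in $(y,t,x)$ near the compact set
$\overline V\times[0,1]\times\overline V$, we may differentiate under the
integrals. Hence $P$ preserves $\Lambda(V)$ and satisfies the same identity.

From $|\partial_t\Phi_y|<3$ and (\ref{phi}) we get
$|P_y\omega|(x)\leq C\int_0^1|\omega|(\Phi_{y,t}(x))\,dt$. By the
Cauchy--Schwarz inequality,
$$\|P\omega\|^2\leq\frac C{\Vol(V)}\int_0^1
\left(\int_V\int_V|\omega|^2(\Phi_{y,t}(x))\,dx\,dy\right)dt.$$
For $t\geq1/2$, the injective map $\Phi_{y,t}:V\to V$ has Jacobian at least
$8^{-n}$, so the double integral is at most $8^n\Vol(V)\|\omega\|^2$. The same
bound holds for $t\leq1/2$, because $\Phi_{y,t}(x)=\Phi_{x,1-t}(y)$. Thus
$\|P\omega\|\leq C\|\omega\|$. Finally, in positive degrees,
$\|dP\omega\|=\|\omega-Pd\omega\|\leq C\|\omega\|_d$.
\end{pf}

\begin{lmm}\label{first}
For every $k\geq1$, we have $1+s_k(\Lambda(M))\asymp1+s_k(\W)$.
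\end{lmm}
\begin{pf} consider the \v{C}ech--de Rham double complex
$$A^{a,b}=\bigoplus_{J\in S_a(\V)}\Lambda^b(V_J),\qquad
\|\omega\|_A^2=\sum_J\|\omega(J)\|_d^2,$$
with $D_1=\delta$ and $D_2=d$. It vanishes unless $a,b\leq\nu$, and its
differentials have norm at most $\nu$ by (\ref{delta}).

Lemma \ref{poincare}, applied on each $V_J$, gives a uniformly bounded
contraction for $d$. For $\delta$ we take the usual one (\cite{BT}, \S 8),
$$h_1\omega(J)=\sum_j\varphi_j\,\omega(jJ),$$
each term being extended by zero to $V_J$. It is a contraction by (\ref{cone})
and $\sum\varphi_j=1$. It is uniformly bounded by Lemma \ref{geom} (i) and
(ii).

The edge $E_1$ consists of the families $(\omega|_{V_j})_j$ with
$\omega\in\Lambda(M)$, and such a family has norm between $\|\omega\|_d$ and
$\sqrt\nu\,\|\omega\|_d$. The edge $E_2$ consists of the families of constant
functions on the $V_J$, so it is isometric to $\W$. Lemma \ref{double} gives
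the claim.
\end{pf}

\subsection{From weighted cochains to \v{C}ech cochains}\label{sectwo}

We repeat the argument, replacing the forms on $V_J$ by the cochains of the
cover $\U|_J=\{U_i\cap V_J\}_i$ of $V_J$.

\begin{lmm}\label{second}
For every $k\geq1$, we have $1+s_k(\W)\asymp1+s_k(\CC(\U))$.
\end{lmm}
\begin{pf} consider
$$B^{a,b}=\bigoplus_{J\in S_a(\V)}\CC^b(\U|_J),\qquad
\|c\|_B^2=\sum_{J,I}\Vol(V_J)\,c(J,I)^2.$$
An element of $B^{a,b}$ is a function of the pairs
$(J,I)\in S_a(\V)\times S_b(\U)$ with $V_J\cap U_I\neq\emptyset$. Let $D_1$ be
the coboundary in $J$ and $D_2$ the coboundary in $I$. Again $B^{a,b}$
vanishes unless $a,b\leq\nu$. Both differentials have norm at most $\nu$ by
(\ref{delta}), since $\Vol(V_J)\leq\Vol(V_{J_l})$.

\smallskip

\emph{Contraction for $D_1$.} Let $i$ be the first index of $I$ and put
$$h_1c(J,I)=c(iJ,I).$$
This makes sense because $U_I\subseteq V_i$, and it is a contraction by
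(\ref{cone}). The terms with $i\in J$ vanish, and the others involve distinct
components of $c$. As $V_J$ meets $U_i$, Lemma \ref{geom} (iii) gives
$\Vol(V_J)\leq24^n\Vol(V_{iJ})$. Hence $\|h_1c\|_B^2\leq24^n\|c\|_B^2$.

\smallskip

\emph{Contraction for $D_2$.} Fix $J$. The cover $\U|_J$ of the contractible
manifold $V_J$ has convex intersections. By Theorem \ref{derham}, the complex
$\CC(\U|_J)$ is exact in positive degrees and its closed $0$-cochains are the
constants. So it has a contraction: project orthogonally onto the image of
$\delta$ and take the primitive of least norm. The norm of this map depends
only on the nerve of $\U|_J$. That nerve has at most $\nu$ vertices, so there
are finitely many possibilities for it, and the norm is at most $C$. Since the
weight $\Vol(V_J)$ is constant on each summand, the direct sum $h_2$ of these
maps is uniformly bounded.

\smallskip

\emph{Edges.} The edge $E_2$ consists of the functions $c(J,i)=c(J)$ that do
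not depend on $i$. Each $V_J$ meets between $1$ and $\nu$ of the $U_i$, so
$E_2$ is $\W$ with a norm $\asymp\|\cdot\|_\W$. If $c\in E_1$ and $i$ is the
first index of $I$, then $0=D_1c((i,j),I)=c(j,I)-c(i,I)$ whenever $V_j$ meets
$U_I$. So $E_1$ consists of the functions $c(j,I)=c(I)$ that do not depend on
$j$. It is therefore $\CC(\U)$, with $c(I)^2$ weighted by
$$\sum_{j\,:\,V_j\cap U_I\neq\emptyset}\Vol(V_j)\asymp1,$$
where we used Lemma \ref{geom} (i). Lemma \ref{double} gives the claim.
\end{pf}

\subsection{Upper bounds on the spectra}\label{secup}

\begin{lmm}\label{upper}
For $k\leq N$, we have $\lambda_{k,p}(X)\leq\nu^2$ and
$\lambda_{k,p}(M)\leq C$.
\end{lmm}
\begin{pf} the first bound follows from (\ref{delta}). For the second, note
that $N\leq2^\nu|X|$ by Lemma \ref{geom} (i). In the Euclidean ball of radius
$1/2$, fix once and for all $2^\nu$ non-closed smooth forms of degree
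$\min\{p,n-1\}$ with disjoint compact supports. Let $F$ be their span, on
which $d$ is injective. For $\beta\in F$ and any smooth closed form $z$ on the
ball,
$$\|d\beta\|^2=(\beta-z,d^*d\beta)\leq C\|\beta-z\|\,\|d\beta\|,$$
because $d^*$ is bounded on the fixed finite-dimensional space $dF$. Hence
$\|d\beta\|^2\leq C\|\beta-z\|^2$.

Use normal coordinates to place a copy of $F$ in each of the disjoint balls
$B(x_i,1/2)$. This commutes with $d$, and by (\ref{rauch}) it changes
$L^2$-norms by a factor at most $C$. The copies span a space
$G\subseteq\Lambda^{p-1}(M)\oplus\Lambda^p(M)$ of dimension $2^\nu|X|\geq k$,
on which $d$ is injective. Summing over the balls, we get
$\|d\omega\|^2\leq C\|\omega-z\|^2$ for all $\omega\in G$ and all closed
$z\in\Lambda(M)$.

Choose $\omega\neq0$ in $G$ orthogonal to $e_1,\ldots,e_{k-1}$, and let $z$ be
as in (\ref{hodge}). Then $\omega\neq z$ and
$\lambda_{k,p}(M)\|\omega-z\|^2\leq\|d\omega\|^2\leq C\|\omega-z\|^2$.
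\end{pf}

\subsection{Proof of the main result}

By Lemmas \ref{first} and \ref{second}, for every $k\geq1$,
\begin{equation}\label{all}
1+s_k(\Lambda(M))\asymp1+s_k(\CC(\U)).
\end{equation}
For $k\leq N$, Lemma \ref{minmax} turns this into
$1+\lambda_{k,p}(M)^{-1}\asymp1+\lambda_{k,p}(X)^{-1}$. By Lemma \ref{upper},
each of these two eigenvalues satisfies $1+\lambda^{-1}\asymp\lambda^{-1}$.
Hence $\lambda_{k,p}(M)\asymp\lambda_{k,p}(X)$ under (\ref{normal}). Undoing
the rescaling proves Theorem \ref{main}. \hfill$\square$

\section{Application}\label{sec4}

Relation (\ref{all}) also applies beyond the combinatorial spectrum. There it
gives the variant of McGowan's lemma found in \cite{Ma2}, Lemma 4.5.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, we have
$\lambda_{N+1,p}(M)\geq C^{-1}\eps^{-2}$ and $N\leq C\eps^{-n}\Vol(M)$.
\end{cor}
\begin{pf} assume (\ref{normal}). Since $s_{N+1}(\CC(\U))=0$, relation
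(\ref{all}) and Lemma \ref{minmax} give $\lambda_{N+1,p}(M)^{-1}\leq C$. The
balls $B(x_i,1/2)$ are disjoint and have volume $\asymp1$, so
$N\leq2^\nu|X|\leq C\Vol(M)$.
\end{pf}

\appendix
\section{Appendix: why two covers are used}

This example plays no part in the proof. Take $\eps=1$, a small $\eta>0$ and
$a=\sqrt2\,(1-\eta)$. In the flat torus $\R^2/(10a\mathbb{Z})^2$, the image
$X$ of $(a\mathbb{Z})^2$ is a $1$-discretization. The center $y$ of a lattice
square is at distance $1-\eta$ from the four corners and lies in no other ball
of $\U$. The area common to these four balls tends to $0$ with $\eta$.
Moreover, in any partition of unity subordinate to $\U$, some function is at
least $1/4$ at $y$ and vanishes at a point at distance $\eta$ from $y$. Its
gradient therefore reaches $1/(4\eta)$.

So the cover $\U$ admits neither a uniform lower bound on the volumes of its
intersections nor a uniform gradient bound for a partition of unity. In
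\cite{Ma2}, the first is implicit when the norm of a cochain is estimated by
the $L^2$-norms of the corresponding constant functions (Sections 3.1 and
3.2), and the second is asserted in Remark 3.6. In the proof above, the
partition of unity is subordinate to $\V$, and Lemma \ref{geom} (iii) takes
the place of a lower volume bound.

\end{document}
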